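\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\ob}{Ob}
\DeclareMathOperator{\mor}{Mor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\pr}{pr}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\ttimes}{\mathbin{\tilde{\times}}}
\newcommand{\Del}{_{\mathbf{\Delta}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

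\begin{document}

\title{Singular chains on topological stacks: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coyne and Noohi showed that the singular functor $\sing$ preserves weak
equivalences of Serre topological stacks. We prove this by two applications of
the diagonal lemma for bisimplicial sets. The proof works for all topological
stacks. We also give a short, independent proof of their theorem that $\sing$
sends a (weak) Serre fibration of Serre stacks which is a Reedy fibration to a
(weak) Kan fibration. An example shows that this second theorem does need the
stacks to be Serre.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{CN}, Coyne and Noohi attach to a topological stack $\X$ a simplicial
set $\sing(\X)$, whose $n$-simplices are the strings of $n$ composable
isomorphisms in the groupoid $\X(|\Delta^n|)$. They prove two theorems about it,
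one on its homotopy type and one on fibrations. This paper gives short proofs of
both, and removes a hypothesis from the first.

\medskip\noindent
{\bf The homotopy type of $\sing(\X)$.} Every topological stack has a
classifying space \cite{No12}, and hence a weak homotopy type; for other
treatments see \cite{Ebert,GH}. The main theorem says that $\sing$ computes this
homotopy type (Theorem \ref{T:we} and Corollary \ref{C:classifying}).

\begin{theorem}\label{T:main1}
A morphism $f:\X\to\Y$ of topological stacks is a weak equivalence if and only
if $\sing(f)$ is a weak equivalence of simplicial sets. In particular,
$\sing(X)\to\sing(\X)$ is a weak equivalence for every classifying space
$X\to\X$.
\end{theorem}

Theorem 1.1 of \cite{CN} is the ``only if'' part and the last assertion, for
Serre stacks. It is deduced there from the fibration theorem below, with the
help of injective fibrant replacements and a study of weak Kan fibrations.

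Our proof involves no fibrations. Noohi's classifying atlas $X\to\X$ is
surjective on singular simplices, up to isomorphism. So $\sing$ does not
distinguish $\X$ from the topological groupoid
$X\ttimes_{\X}X\rightrightarrows X$. Every space in the nerve of this groupoid
is weakly equivalent to $X$, so $\sing$ does not distinguish the groupoid from
$X$ either. Each of these two steps is an instance of the diagonal lemma.

Resolving an object by a \v{C}ech nerve is a classical device
\cite{Segal,DI}, and this particular groupoid appears in
(\cite{No12}, Corollary 6.4). There is also a general theory of realizations
of simplicial presheaves and higher stacks, which offers another approach to the
homotopy type of a stack; see \cite{Simpson,DI,Carchedi,Clough} and
(\cite{CSST}, Proposition 3.12). That theory rests on the invariance of
realization under local weak equivalences. We avoid any such theorem, because
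our atlas lifts whole simplices and no subdivision is needed.

\medskip\noindent
{\bf Fibrations.} The second result is (\cite{CN}, Theorems 1.2 and 11.8); it is
Theorem \ref{T:fib} below.

\begin{theorem}\label{T:main2}
Suppose that a morphism $p:\X\to\Y$ of Serre stacks is both a Reedy fibration
and a (weak) (trivial) Serre fibration. Then $\sing(p)$ is a (weak) (trivial)
Kan fibration.
\end{theorem}

The original proof treats the rows of a bisimplicial set one at a time, and
passes to the diagonal by an extension of (\cite{GJ}, Chapter IV, Lemma 4.8). We
observe instead that the maps from a finite complex $K$ to $\sing(\X)$ are the
objects of a groupoid equivalent to $\X(|K|)$. A lifting problem for $\sing(p)$
is then isomorphic to a lifting problem for $p$. Two ideas are retained from
\cite{CN}: gluing along subcomplexes, which goes back to \cite{No05}, and the
use of the Reedy condition to make a lift strict. Example \ref{E:nonSerre} shows
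that Theorem \ref{T:main2} fails for general topological stacks.

\medskip
Sections \ref{S:Notation} and \ref{S:Stacks} fix the definitions, and Section
\ref{S:WE} proves Theorem \ref{T:main1}. The remaining sections concern only
Theorem \ref{T:main2}. Section \ref{S:Lifting} recalls the lifting conditions,
Section \ref{S:Groupoid} studies the groupoid just mentioned, and Section
\ref{S:Fib} completes the proof. We use the definitions of \cite{CN} but none of
its results. Beyond textbook material, the inputs are the diagonal lemma and
Noohi's classifying spaces, recalled in Lemma \ref{L:diag} and
Section \ref{SS:classifying}.

\section{Notation and terminology}\label{S:Notation}

\subsection{Groupoids}
The composite of isomorphisms $\alpha:x\to y$ and $\beta:y\to z$ is written
$\alpha\cdot\beta$. Given functors $u:G_1\to G_0$ and $v:G_2\to G_0$ of
groupoids, the 2-fiber product $G_1\ttimes_{G_0}G_2$ has as objects the triples
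$(x_1,x_2,\alpha:ux_1\to vx_2)$. Its morphisms to $(x_1',x_2',\alpha')$ are the
pairs $\theta_i:x_i\to x_i'$ with
$u\theta_1\cdot\alpha'=\alpha\cdot v\theta_2$. The strict fiber product
$G_1\times_{G_0}G_2$ is the full subgroupoid of triples with $\alpha=\id$.

A functor $q$ is an \emph{isofibration} if every isomorphism with source $qx$
is the image of an isomorphism with source $x$.

\subsection{Simplicial sets}
A \emph{complex} is a simplicial subset of some $\Delta^N$. If $K$ is a complex,
then so is $K\times\Delta^1$, and $|K|$ is a compact polyhedron in
$\mathbb{R}^{N+1}$. The horn $\Lambda^n_i$ is the union of the proper faces of
$\Delta^n$ that contain the vertex $i$; in particular $\Lambda^0_0$ is empty. We
put $I=[0,1]$.

\begin{lemma}[Diagonal lemma; \cite{GJ}, Chapter IV, Proposition 1.7]
\label{L:diag}
Let $E\to E'$ be a map of bisimplicial sets. If $E_{n,*}\to E'_{n,*}$ is a weak
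equivalence for all $n$, or if $E_{*,k}\to E'_{*,k}$ is a weak equivalence for
all $k$, then $\Diag(E)\to\Diag(E')$ is a weak equivalence.
\end{lemma}

\subsection{Simplicial groupoids}
A simplicial groupoid $G$ is a simplicial object in groupoids. For a simplicial
set $K$, let $G(K)$ be the groupoid whose objects are the maps $K\to\ob(G)$ and
whose morphisms are the maps $K\to\mor(G)$. Then $G(\Delta^n)=G_n$, and $G(-)$
turns colimits into strict limits.

\section{Topological stacks}\label{S:Stacks}

\subsection{Stacks}
We follow the conventions of \cite{CN}. The site $\Top$ consists of the
compactly generated Hausdorff spaces, with open covers. A stack is a strict
presheaf of groupoids on $\Top$ satisfying descent. Spaces are identified with
the presheaves they represent, so that morphisms $T\to\X$ are the objects of
$\X(T)$. Fiber products of both kinds are formed objectwise.

A \emph{topological stack} is a stack $\X$ equivalent to the quotient stack of a
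topological groupoid $s,t:R\rightrightarrows X$. Thus every object of $\X(T)$
is, locally on $T$ and up to isomorphism, given by a map to $X$. The
isomorphisms between the objects given by $u,v:T\to X$ are the maps $r:T\to R$
with $sr=u$ and $tr=v$. The stack is \emph{Serre} if the groupoid can be chosen
so that every $y\in R$ has a neighborhood on which $s$ is a Serre fibration to a
neighborhood of $s(y)$.

The 2-fiber product of two spaces over a topological stack is a space
(\cite{No14}, Section 2.1).

\subsection{Classifying spaces}\label{SS:classifying}
A \emph{classifying space} for $\X$ is a morphism $\varphi:X\to\X$ from a space
such that, for every space $T$ over $\X$, the projection $T\ttimes_{\X}X\to T$
is a weak homotopy equivalence. We call it a \emph{classifying atlas} if, in
addition, $X(|\Delta^n|)\to\X(|\Delta^n|)$ is essentially surjective for all
$n$. The classifying atlases of \cite{CN} are required to satisfy a stronger
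condition, which we shall not need.

\begin{theorem}[\cite{No12}, Theorem 6.3 and Lemmas 5.4, 5.5; \cite{No14},
Corollary 3.17]\label{T:atlas}
Every topological stack has a classifying atlas.
\end{theorem}

The homotopy groups of $\X$ are those of a classifying atlas, and a
\emph{weak equivalence} is a morphism inducing bijections on all $\pi_n$, at all
base points. For Serre stacks one may equally define $\pi_n$ by pointed maps from
spheres; the two definitions agree by (\cite{No12}, Corollary 5.9), and both are
used in (\cite{CN}, Section 3.6).

Explicitly, given $f:\X\to\Y$, choose classifying atlases $\varphi:X\to\X$ and
$\psi:Y\to\Y$, and form the space $Z=X\ttimes_{\Y}Y$. We get a 2-commutative
diagram
\begin{equation}\label{Eq:span}
\begin{tikzcd}
Z \arrow[rr,"f'"] \arrow[d,"\psi'"'] & & Y \arrow[d,"\psi"] \\
X \arrow[r,"\varphi"'] & \X \arrow[r,"f"'] & \Y
\end{tikzcd}
\end{equation}
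in which $\psi'$ is a weak homotopy equivalence, being a base change of $\psi$.
The map $\pi_n(f)$ is $\pi_n(f')\circ\pi_n(\psi')^{-1}$. So $f$ is a weak
equivalence exactly when $f'$ is a weak homotopy equivalence.

\subsection{The functor $\sing$}
For a presheaf of groupoids $\X$, let $\X\Del$ be the simplicial groupoid
$[n]\mapsto\X(|\Delta^n|)$, and let $N$ denote the nerve.

\begin{defn}[\cite{CN}, Definition 9.1]
The simplicial set $\sing(\X)$ is the diagonal of the bisimplicial set
\[
B(\X)_{n,k}=N_k\big(\X(|\Delta^n|)\big).
\]
\end{defn}

For a space this is the usual singular complex. A 2-isomorphism between
$f,g:\X\to\Y$ is a family of functors $\X(T)\times[1]\to\Y(T)$, natural in $T$.
Taking nerves and the diagonal turns it into a homotopy
$\sing(\X)\times\Delta^1\to\sing(\Y)$ from $\sing(f)$ to $\sing(g)$.

\section{The singular functor and weak equivalences}\label{S:WE}

We first treat classifying atlases; the general case then follows formally.

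\begin{prop}\label{P:atlas}
If $\varphi:X\to\X$ is a classifying atlas of a topological stack, then
$\sing(\varphi)$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $\G(T)$ be the groupoid whose objects are the maps $u:T\to X$, and whose
morphisms $u\to v$ are the isomorphisms $\varphi u\to\varphi v$ in $\X(T)$. This
is a presheaf of groupoids, and $\varphi$ factors as
\[
X\longrightarrow\G\longrightarrow\X.
\]
We show that $\sing$ takes both arrows to weak equivalences.

Fix $n$. The functor $\G(|\Delta^n|)\to\X(|\Delta^n|)$ is fully faithful by
construction, and essentially surjective because $\varphi$ is a classifying
atlas. Its nerve $B(\G)_{n,*}\to B(\X)_{n,*}$ is therefore a weak equivalence.
By Lemma \ref{L:diag}, so is $\sing(\G)\to\sing(\X)$.

Now fix $k$. The presheaf $T\mapsto N_k(\G(T))$ is represented by the space
$X_k$, where
\[
X_0=X,\qquad X_{j+1}=X_j\ttimes_{\X}X,
\]
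and $X_j$ maps to $\X$ through the last object of a string. Each projection
$X_{j+1}\to X_j$ is a base change of $\varphi$, hence a weak homotopy
equivalence. The map $X\to X_k$ given by strings of identities is a section of
the composite $X_k\to\dots\to X_0$, so it too is a weak homotopy equivalence.
The induced map $\sing(X)\to\sing(X_k)$ is precisely
$B(X)_{*,k}\to B(\G)_{*,k}$. By Lemma \ref{L:diag} again,
$\sing(X)\to\sing(\G)$ is a weak equivalence.
\end{proof}

\begin{theorem}\label{T:we}
A morphism $f:\X\to\Y$ of topological stacks is a weak equivalence if and only
if $\sing(f)$ is a weak equivalence.
\end{theorem}

\begin{proof}
Apply $\sing$ to \eqref{Eq:span}. The resulting diagram commutes up to homotopy.
The map $\sing(\psi')$ is a weak equivalence, and so are $\sing(\varphi)$ and
$\sing(\psi)$ by Proposition \ref{P:atlas}. Hence $\sing(f)$ is a weak
equivalence if and only if $\sing(f')$ is, that is, if and only if $f'$ is a
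weak homotopy equivalence.
\end{proof}

\begin{cor}\label{C:classifying}
For every classifying space $f:X\to\Y$ of a topological stack, the map
$\sing(X)\to\sing(\Y)$ is a weak equivalence.
\end{cor}

\begin{proof}
Take $\varphi=\id_X$ in \eqref{Eq:span}. Then $f'$ is a base change of $f$, so it
is a weak homotopy equivalence, and Theorem \ref{T:we} applies.
\end{proof}

This proves Theorem \ref{T:main1}.

\section{Lifting conditions}\label{S:Lifting}

We recall the three kinds of fibration that occur in Theorem \ref{T:main2}.

\subsection{Serre fibrations}
Let $p:\X\to\Y$ be a morphism of stacks and $A\subseteq B$ a pair of spaces. A
\emph{lifting problem} is an object $(f,g,\alpha)$ of the target of the functor
\[
\Phi:\X(B)\longrightarrow\X(A)\ttimes_{\Y(A)}\Y(B),\qquad
h\longmapsto(h|_A,ph,\id).
\]
By Yoneda, Definitions 6.1, 7.1 and 7.3 of \cite{CN} read as follows.

\begin{defn}\label{D:LLP}
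The pair has the \emph{left lifting property} (LLP) with respect to $p$ if
$\Phi$ is essentially surjective. It has the \emph{weak left lifting property}
(WLLP) if for every $(f,g,\alpha)$ there are objects $h\in\X(B)$ and
$H\in\X(A\times I)$, and isomorphisms
\[
\gamma:g\to ph,\quad \epsilon_0:f\to H_0,\quad \epsilon_1:H_1\to h|_A,\quad
\chi:\pr^*(pf)\to pH,
\]
such that
\begin{equation}\label{Eq:weak}
\chi_0=p\epsilon_0,\qquad \chi_1\cdot p\epsilon_1=\alpha\cdot\gamma|_A.
\end{equation}
Here $\pr:A\times I\to A$ is the projection, and a subscript $i$ on $H$ or
$\chi$ means restriction to $A\times\{i\}$.

The morphism $p$ is a \emph{(weak) Serre fibration} if
$B\times\{0\}\subseteq B\times I$ has the (W)LLP for every finite CW complex
$B$. It is a \emph{(weak) trivial Serre fibration} if every finite CW pair has
the (W)LLP.
\end{defn}

The next lemma is the usual retract argument (compare \cite{Strom} and
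\cite{CN}, Lemma 7.4).

\begin{lemma}\label{L:retract}
If $p$ is a (weak) Serre fibration, then every finite CW pair $A\subseteq B$
whose inclusion is a homotopy equivalence has the (W)LLP with respect to $p$.
\end{lemma}

\begin{proof}
Choose a homotopy $E:B\times I\to B$, stationary on $A$, from a retraction
$r:B\to A$ to $\id_B$. Choose $u:B\to I$ with $u^{-1}(0)=A$. Put $e(b)=(b,u(b))$
and
\[
E'(b,\tau)=E\big(b,\min(1,\tau/u(b))\big)\ \text{ for } b\notin A,
\qquad E'(a,\tau)=a\ \text{ for } a\in A.
\]
The map $E'$ is continuous because $E$ is stationary on $A$ and $I$ is compact.
It restricts to $r$ on $B\times\{0\}$, and $E'e=\id_B$. So $e$ and $E'$ exhibit
the pair $(B,A)$ as a retract of $(B\times I,B\times\{0\})$. Pull a lifting
problem back along $E'$, solve it, and pull the solution back along $e$.
\end{proof}

\subsection{Kan fibrations}
Let $q:U\to V$ be a map of simplicial sets and $A\subseteq B$ a pair of
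complexes. Consider maps $f:A\to U$ and $g:B\to V$ with $qf=g|_A$. Let
\[
\operatorname{Cyl}(A,B)=(A\times\Delta^1)\cup(B\times\{1\})
\subseteq B\times\Delta^1,
\]
let $\pi:\operatorname{Cyl}(A,B)\to B$ be the projection, and regard $A$ as the
subcomplex $A\times\{0\}$. A \emph{weak solution} of the lifting problem $(f,g)$
is a map $\ell:\operatorname{Cyl}(A,B)\to U$ with $\ell|_A=f$ and $q\ell=g\pi$.
This is the same as a lift $h$ of $g$ together with a homotopy over $V$ from $f$
to $h|_A$.

\begin{defn}[\cite{CN}, Definition 11.2]
The map $q$ is a \emph{weak Kan fibration} if weak solutions exist for every
inclusion $A\subseteq\Delta^n$ that is a weak equivalence. It is a \emph{weak
trivial Kan fibration} if they also exist for the inclusions
$\partial\Delta^n\subseteq\Delta^n$.
\end{defn}

\subsection{Reedy fibrations}
A map $q:G\to H$ of simplicial groupoids is a \emph{Reedy fibration} if
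\begin{equation}\label{Eq:reedy}
G(B)\longrightarrow G(A)\times_{H(A)}H(B)
\end{equation}
is an isofibration for $(B,A)=(\Delta^n,\partial\Delta^n)$ and all $n\geq0$. In
that case \eqref{Eq:reedy} is an isofibration for every pair of complexes. Indeed,
$B$ is obtained from $A$ by attaching simplices along their boundaries, and an
isomorphism can be lifted over one simplex at a time.

A morphism $p:\X\to\Y$ of stacks is a \emph{Reedy fibration} if
$\X\Del\to\Y\Del$ is one (\cite{CN}, Definition 8.10).

\section{A groupoid of singular chains}\label{S:Groupoid}

For a simplicial groupoid $G$, define a simplicial groupoid $G^\sharp$ by
\[
G^\sharp_n=\Fun([n],G_n),
\]
where $\mu:[m]\to[n]$ acts by $x\mapsto\mu^*\circ x\circ\mu$. This is a diagonal
form of Rezk's classifying diagram \cite{Rezk}. Since $G_n$ is a groupoid, the
inclusion of constant strings $G_n\to G^\sharp_n$ is an equivalence.

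We write $\X^\sharp$ for $(\X\Del)^\sharp$. By definition
$\ob(\X^\sharp)=\sing(\X)$, so
\begin{equation}\label{Eq:objects}
\text{the objects of $\X^\sharp(K)$ are the simplicial maps $K\to\sing(\X)$.}
\end{equation}

\subsection{The Reedy condition}

\begin{lemma}\label{L:reedy}
If $q:G\to H$ is a Reedy fibration, then so is $G^\sharp\to H^\sharp$.
\end{lemma}

\begin{proof}
An isomorphism out of a string $x=(x_0\to\dots\to x_n)$ amounts to an arbitrary
family of isomorphisms out of the $x_i$, since the arrows of the target string
are then determined by conjugation.

Let $x\in G^\sharp_n$. Suppose given isomorphisms $\alpha$ out of
$x|_{\partial\Delta^n}$ and $\beta$ out of $qx$, with
$q\alpha=\beta|_{\partial\Delta^n}$. For every proper face $F$ of $\Delta^n$ and
every vertex $i$ of $F$, the isomorphism $\alpha$ has a component $\alpha_{F,i}$
out of $x_i|_F$, and these are compatible with restriction to smaller faces. For
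fixed $i$, the faces in question are those of $\Lambda^n_i$ that contain $i$.
They cover $\Lambda^n_i$ and are closed under intersection, so the
$\alpha_{F,i}$ form an isomorphism $\alpha_i$ out of $x_i|_{\Lambda^n_i}$ in
$G(\Lambda^n_i)$. It satisfies $q\alpha_i=\beta_i|_{\Lambda^n_i}$.

By \eqref{Eq:reedy} for the pair $\Lambda^n_i\subseteq\Delta^n$, there is an
isomorphism $\theta_i$ out of $x_i$ with $\theta_i|_{\Lambda^n_i}=\alpha_i$ and
$q\theta_i=\beta_i$. The family $(\theta_i)$ is an isomorphism $\theta$ out of
$x$. Comparing components gives $\theta|_{\partial\Delta^n}=\alpha$ and
$q\theta=\beta$.
\end{proof}

\subsection{Gluing}
The Serre hypothesis enters only through the following lemma. It is a case of
Noohi's gluing theorem (\cite{No05}, Theorem 16.2; see also \cite{No14},
Proposition 2.7). We include a proof.

\begin{lemma}\label{L:glue}
Let $\X$ be a Serre stack, let $K=K_1\cup K_2$ be a union of two subcomplexes,
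and put $K_0=K_1\cap K_2$. Then restriction is an equivalence
\[
\X(|K|)\longrightarrow\X(|K_1|)\ttimes_{\X(|K_0|)}\X(|K_2|).
\]
\end{lemma}

\begin{proof}
For $U\subseteq|K|$ write $U_i=U\cap|K_i|$. As $U$ runs over the open subsets,
the functors $\X(U)\to\X(U_1)\ttimes_{\X(U_0)}\X(U_2)$ form a morphism of stacks
on $|K|$. It suffices to show that this morphism is locally fully faithful and
locally essentially surjective. Fix a presentation $R\rightrightarrows X$ as in
the definition of a Serre stack.

Locally, objects are maps to $X$ and isomorphisms are maps to $R$. Continuous
maps to $R$ glue along the closed cover $\{U_1,U_2\}$ of $U$, which gives full
faithfulness.

Now consider an object of the target near a point $z$. If $z\notin|K_0|$, then a
small neighborhood of $z$ meets only one of $|K_1|$ and $|K_2|$, and there is
nothing to prove. If $z\in|K_0|$, we may shrink $U$ and assume that the object is
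a triple $(u_1,u_2,r)$ of maps $u_i:U_i\to X$ and $r:U_0\to R$, with $sr=u_1$ and
$tr=u_2$ on $U_0$. Choose neighborhoods $V$ of $r(z)$ and $W$ of $u_1(z)$ such
that $s:V\to W$ is a Serre fibration.

Let $D$ be the intersection of $|K|$ with a closed cube centered at $z$. Take the
cube so small that it meets only simplices containing $z$, and that
$D\subseteq U$, $r(D_0)\subseteq V$ and $u_1(D_1)\subseteq W$. Then
$D_0\subseteq D_1$ are compact polyhedra, both star-shaped about $z$ and hence
contractible. So $r|_{D_0}$ extends to a map $r':D_1\to V$ with $sr'=u_1$. The
maps $tr'$ and $u_2$ agree on $D_0$, and therefore glue to a map $u:D\to X$. Over
$D$, the pair $(r',\id)$ is an isomorphism from $(u_1,u_2,r)$ to the image of
$u$.
\end{proof}

For a complex $K$, define a functor
\[
\kappa:\X(|K|)\longrightarrow\X^\sharp(K)
\]
by letting $\kappa(x)$ send a simplex $\sigma$ of $K$ to the constant string at
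$|\sigma|^*x$. It is strictly natural in $K$ and in $\X$. The induction in the
next proof is adapted from (\cite{CN}, Lemma 5.5 and Corollary 5.6).

\begin{prop}\label{P:kappa}
If $\X$ is a Serre stack, then $\kappa$ is an equivalence for every complex $K$.
\end{prop}

\begin{proof}
If $K$ is empty, both groupoids are equivalent to a point. If $K$ is a simplex,
$\kappa$ is the inclusion of constant strings. Otherwise $K$ is a union of two
proper subcomplexes $K_1$ and $K_2$, with intersection $K_0$. Consider
\[
\X(|K|)\xrightarrow{\ \kappa\ }\X^\sharp(K)
=\X^\sharp(K_1)\times_{\X^\sharp(K_0)}\X^\sharp(K_2)
\hookrightarrow\X^\sharp(K_1)\ttimes_{\X^\sharp(K_0)}\X^\sharp(K_2).
\]
The composite is an equivalence, by Lemma \ref{L:glue} and induction on the
number of non-degenerate simplices. The second functor is fully faithful, so the
first is an equivalence.
\end{proof}

\section{The singular functor and fibrations}\label{S:Fib}

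\begin{prop}\label{P:transfer}
Let $p:\X\to\Y$ be a Reedy fibration of Serre stacks, and let $A\subseteq B$ be
complexes such that $|A|\subseteq|B|$ has the (W)LLP with respect to $p$. Then
every lifting problem for $A\subseteq B$ against $\sing(p)$ has a (weak)
solution.
\end{prop}

\begin{proof}
In the LLP case put $C=B$ and $\pi=\id$. In the WLLP case put
$C=\operatorname{Cyl}(A,B)$, with its projection $\pi:C\to B$. In both cases
$A\subseteq C$, and $\pi$ is the identity on $A$. We have a strictly commutative
square
\[
\begin{tikzcd}
\X(|C|) \arrow[r,"\Phi"] \arrow[d,"\kappa"'] &
\X(|A|)\ttimes_{\Y(|A|)}\Y(|C|) \arrow[d,"\kappa"] \\
\X^\sharp(C) \arrow[r,"\Psi"] &
\X^\sharp(A)\ttimes_{\Y^\sharp(A)}\Y^\sharp(C),
\end{tikzcd}
\]
where $\Psi(\ell)=(\ell|_A,p\ell,\id)$.

\medskip\noindent
{\bf Step 1.} \emph{For every lifting problem $(f,g,\alpha)$ for
$|A|\subseteq|B|$, there is $k\in\X(|C|)$ with
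$(f,\pi^*g,\alpha)\cong\Phi(k)$.}

In the LLP case this is the hypothesis. In the WLLP case, take
$h,H,\gamma,\epsilon_0,\epsilon_1,\chi$ as in Definition \ref{D:LLP}. Lemma
\ref{L:glue} glues $H$ to $h$ along $\epsilon_1$. That is, it provides
$k\in\X(|C|)$ and isomorphisms
\[
a:H\to k|_{|A|\times I},\qquad b:h\to k|_{|B|},\qquad\text{with}\quad
a_1=\epsilon_1\cdot b|_{|A|}.
\]
By the second equation in \eqref{Eq:weak}, the isomorphisms
\[
(\pr^*\alpha)^{-1}\cdot\chi\cdot pa\ \text{ over } |A|\times I
\qquad\text{and}\qquad \gamma\cdot pb\ \text{ over } |B|
\]
agree over $|A|\times\{1\}$. By Lemma \ref{L:glue} for $\Y$, they glue to an
isomorphism $\delta:\pi^*g\to pk$. The first equation in \eqref{Eq:weak} gives
$p(\epsilon_0\cdot a_0)=\alpha\cdot\delta|_{|A|\times\{0\}}$. So
$(\epsilon_0\cdot a_0,\delta)$ is an isomorphism $(f,\pi^*g,\alpha)\to\Phi(k)$.

\medskip\noindent
{\bf Step 2.} Let $f':A\to\sing(\X)$ and $g':B\to\sing(\Y)$ be a lifting problem.
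By \eqref{Eq:objects}, $(f',g',\id)$ is an object of
$\X^\sharp(A)\ttimes_{\Y^\sharp(A)}\Y^\sharp(B)$. By Proposition \ref{P:kappa},
it is isomorphic to $\kappa(f,g,\alpha)$ for some lifting problem $(f,g,\alpha)$
for $|A|\subseteq|B|$. Pulling back along $\pi$ and using Step 1, we find
\[
(f',g'\pi,\id)\cong\kappa(f,\pi^*g,\alpha)\cong\kappa\Phi(k)=\Psi(\kappa k).
\]
The two outer objects lie in the strict fiber product, which is a full
subgroupoid. By Lemma \ref{L:reedy} and \eqref{Eq:reedy}, $\Psi$ is an
isofibration as a functor to the strict fiber product. Hence there is
$\ell\in\X^\sharp(C)$ with $\Psi(\ell)=(f',g'\pi,\id)$. By \eqref{Eq:objects},
$\ell$ is a map $C\to\sing(\X)$ that extends $f'$ and lifts $g'\pi$. This is the
required (weak) solution.
\end{proof}

\begin{theorem}\label{T:fib}
Suppose that a morphism $p:\X\to\Y$ of Serre stacks is both a Reedy fibration
and a (weak) (trivial) Serre fibration. Then $\sing(p)$ is a (weak) (trivial)
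Kan fibration.
\end{theorem}

\begin{proof}
If $p$ is a (weak) Serre fibration, Lemma \ref{L:retract} shows that Proposition
\ref{P:transfer} applies to every inclusion $A\subseteq\Delta^n$ that is a weak
equivalence, and in particular to the horns. If $p$ is a (weak) trivial Serre
fibration, the proposition applies by definition to every $A\subseteq\Delta^n$,
and in particular to $\partial\Delta^n$.
\end{proof}

We end by showing that the two main theorems really differ in generality.

\begin{ex}\label{E:nonSerre}
Let $X=[-1,0]\sqcup[0,1]$ and $R=X\times_{[-1,1]}X$. The quotient stack of
$R\rightrightarrows X$ is equivalent to the sheaf of sets $\F$, where $\F(T)$
consists of the maps $T\to[-1,1]$ that near each point are either everywhere
$\geq0$ or everywhere $\leq0$. The morphism $\F\to *$ is a Serre fibration, as
one sees by using constant homotopies. It is a Reedy fibration because all the
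groupoids involved are discrete.

The linear paths from $-1$ to $0$ and from $0$ to $1$ define a horn
$\Lambda^2_1\to\sing(\F)$. A filler would take both signs in every neighborhood
of the middle vertex, so there is none. Thus $\sing(\F)$ is not a Kan complex,
and Theorem \ref{T:main2} does not extend to all topological stacks. Theorem
\ref{T:main1} nevertheless applies to $\F$.
\end{ex}

\begin{thebibliography}{CSST}

\bibitem[Ca]{Carchedi}
D.~Carchedi, \emph{On the homotopy type of higher orbifolds and Haefliger
classifying spaces}, arXiv:1504.02394.

\bibitem[CSST]{CSST}
D.~Carchedi, S.~Scherotzke, N.~Sibilla and M.~Talpo, \emph{Kato--Nakayama
spaces, infinite root stacks, and the profinite homotopy type of log schemes},
arXiv:1511.00037.

\bibitem[Cl]{Clough}
A.~Clough, \emph{The homotopy theory of differentiable sheaves},
arXiv:2309.01757.

\bibitem[CN]{CN}
T.~Coyne and B.~Noohi, \emph{Singular chains on topological stacks, I},
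Adv. Math. \textbf{303} (2016). Numbering as in arXiv:1502.04995.

\bibitem[DI]{DI}
D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and
$\mathbb{A}^1$-realizations}, Math. Z. \textbf{246} (2004), 667--689.

\bibitem[Eb]{Ebert}
J.~Ebert, \emph{The homotopy type of a topological stack}, arXiv:0901.3295.

\bibitem[GH]{GH}
D.~Gepner and A.~Henriques, \emph{Homotopy theory of orbispaces},
arXiv:math/0701916.

\bibitem[GJ]{GJ}
P.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Progress in
Mathematics 174, Birkh\"auser, 1999.

\bibitem[No05]{No05}
B.~Noohi, \emph{Foundations of topological stacks I}, arXiv:math/0503247.

\bibitem[No12]{No12}
B.~Noohi, \emph{Homotopy types of topological stacks}, Adv. Math. \textbf{230}
(2012), 2014--2047. Numbering as in arXiv:0808.3799.

\bibitem[No14]{No14}
B.~Noohi, \emph{Fibrations of topological stacks}, Adv. Math. \textbf{252}
(2014), 612--640. Numbering as in arXiv:1010.1748.

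\bibitem[Re]{Rezk}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Se]{Segal}
G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES
\textbf{34} (1968), 105--112.

\bibitem[Si]{Simpson}
C.~Simpson, \emph{The topological realization of a simplicial presheaf},
arXiv:q-alg/9609004.

\bibitem[St]{Strom}
A.~Str{\o}m, \emph{Note on cofibrations}, Math. Scand. \textbf{19} (1966),
11--14.

\end{thebibliography}

\end{document}
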